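\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\newcommand{\res}{{\downarrow}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Hom}{Hom}
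\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

\title[A finiteness theorem for modules of constant Jordan type]
{A finiteness theorem for modules of constant Jordan type,
and an equivalence with vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E$ be an elementary abelian $p$-group of rank $r$. We bound the
Tate cohomology of any finitely generated $kE$-module by the cohomology
of its Benson--Pevtsova sheaves on $\bP^{r-1}$.

We deduce that for a module of constant Jordan type over any finite
group, the dimension of the non-projective part is polynomially bounded
in terms of the restrictions to elementary abelian subgroups of rank at
most three. For $p\ge5$, we also prove that the category of vector
bundles on $\bP^{r-1}$ is equivalent to the stable category of graded
$kE$-modules of stable constant Jordan type $[1]^s$ whose blocks of
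length one lie in degree zero.
\end{abstract}
\maketitle

\section{Introduction}

Modules of constant Jordan type were defined by Carlson, Friedlander and
Pevtsova \cite{CFP}, and related to vector bundles by Friedlander and
Pevtsova \cite{FP}. Let $k$ be an algebraically closed field of
characteristic $p$, and let $E$ be an elementary abelian $p$-group of
rank $r\ge2$. All modules are finitely generated. Benson and Pevtsova
\cite{BP} attach to a $kE$-module $M$ sheaves $\cF_i(M)$ on $\bP^{r-1}$,
one for each block length, which are vector bundles when the Jordan type
is constant. They show that the Frobenius pullback of any vector bundle
is $\cF_1(M)$ for some $M$ of stable constant Jordan type $[1]^s$. They
also point out that their modules are large, and that their construction
is not a functor.

This paper goes in the other direction, and asks how much of a module is
recorded by its bundles. We show that the bundles control its size. Our
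main application makes no mention of bundles. Write $\core(M)$ for the
module obtained from $M$ by discarding its projective summands.

\begin{theorem}\label{th:main}
For each finite group $G$ there is a constant $c$ with the following
property. Let $M$ be a $kG$-module of constant Jordan type, and let
$d\ge2$. If $\dim\core(M\res_E)\le d$ for every elementary abelian
$p$-subgroup $E$ of rank at most three, then
\[ \dim\core(M)\le d^{\,c}. \]
If $G$ is elementary abelian of rank at least three, it is enough to
assume the bound for a single subgroup of rank three.
\end{theorem}

The last assertion is false for subgroups of rank two
(Example~\ref{eg:two}). The theorem is a counterpart, for all modules of
constant Jordan type, of Puig's theorem \cite{Puig} that an endotrivial
module is determined up to finitely many possibilities by its
restrictions to elementary abelian subgroups.

For the modules that occur in the realization theorem, a grading removes
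all ambiguity. Grade $kE=k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$ by
$\deg X_i=1$, and let $\cS$ be the stable category of graded modules.
Call a graded module \emph{pure} if it has stable constant Jordan type
$[1]^s$ for some $s$, and its blocks of length one lie in degree zero.
Let $F$ be the Frobenius morphism of $\bP^{r-1}$.

\begin{theorem}\label{th:equiv}
Let $p\ge5$. There is an equivalence $\cG$ from the full subcategory of
pure modules in $\cS$ to the category of vector bundles on $\bP^{r-1}$,
with $F^*\cG(M)\cong\cF_1(M)$. For pure modules $M$ and $N$,
\[ \Hom_\cS(M,\Omega^{-n}N)\cong\Ext^n(\cG(M),\cG(N)) \]
for $n\le p-3$, and for all $n$ if $r<p$.
\end{theorem}

Thus every vector bundle is realized by a pure module which is unique up
to stable isomorphism and depends functorially on the bundle. This is an
analogue for $p\ge5$ of the Bernstein--Gelfand--Gelfand correspondence
\cite{BGG}. The central problem of the subject is to find indecomposable
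bundles of small rank \cite{Hartshorne}. We do not solve it:
Theorem~\ref{th:equiv} translates it exactly into a problem about
modules, but we obtain no new bundles.

Both theorems come from one comparison of complexes,
Proposition~\ref{p:filter}. Its first consequence holds for arbitrary
modules. Let $\cW$ be the cotangent bundle of $\bP^{r-1}$ twisted by
$\cO(1)$, and set
\[ w_i(2j)=pj,\qquad w_i(2j+1)=pj+i\qquad(j\in\Z). \]

\begin{theorem}\label{th:tate}
For every $kE$-module $M$ and every $n\in\Z$,
\[ \dim\hat H^n(E,M)\le\sum_{i=1}^{p-1}\ \sum_{b,q=0}^{r-1}
h^q\bigl(\cF_i(M)\otimes\Lambda^b\cW\otimes\cO(w_i(n-b-q))\bigr). \]
\end{theorem}

When $\cF_1(M),\dots,\cF_{p-1}(M)$ vanish, this says that $M$ is
projective, which is Dade's lemma \cite{Dade}.

The complex of sheaves that we use to compute Tate cohomology is
standard. It belongs to the description of the stable category by matrix
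factorizations, due to Orlov \cite{Orlov} and Burke--Walker \cite{BW}.
That description, discussed for $kE$ in \cite{Benson}, already provides
functors between sheaves and modules, and is the closest earlier work to
Theorem~\ref{th:equiv}. What we add is a filtration of the Frobenius
pullback of the complex, which ties it to the sheaves $\cF_i$. The
estimates in Section~\ref{se:res} follow Mumford's method \cite{Mumford},
and the passage to arbitrary finite groups uses a theorem of Carlson
\cite{Carlson}.

Section~\ref{se:setup} introduces the complexes and compares them.
Theorems~\ref{th:tate}, \ref{th:main} and~\ref{th:equiv} are then proved,
in this order, in Sections~\ref{se:tate}, \ref{se:res}
and~\ref{se:equiv}.

\section{Definition of the complexes}\label{se:setup}

Choose generators $g_1,\dots,g_r$ of $E$ and put $X_i=g_i-1$. For
$0\ne\alpha\in k^r$, put $X_\alpha=\sum\alpha_iX_i$. A module has
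\emph{constant Jordan type} if the Jordan form of $X_\alpha$ on it is
independent of $\alpha$. This property does not depend on the generators
\cite{CFP}. The \emph{stable} type omits the blocks of length $p$.

It helps to keep the source and target of the Frobenius morphism apart.
We write
\[ \bP=\Proj k[Y_1,\dots,Y_r],\qquad \bP'=\Proj k[y_1,\dots,y_r], \]
and define $F\colon\bP\to\bP'$ by $y_i=Y_i^p$. Put
$\wt M=M\otimes\cO_\bP$. The element $\theta=\sum X_iY_i$ gives maps
$\wt M(j)\to\wt M(j+1)$, and $\theta^p=0$. Following \cite{BP}, define
the subquotients
\[ \cF_i(M)=\frac{\Ker\theta\cap\im\theta^{i-1}}
{\Ker\theta\cap\im\theta^{i}}\qquad(1\le i\le p) \]
of $\wt M$. If $M$ has constant Jordan type, the powers of $\theta$ have
constant rank. Then $\im\theta^i$ and $\Ker\theta\cap\im\theta^i$ are
subbundles of $\wt M$, and $\cF_i(M)$ is a vector bundle whose rank is
the number of blocks of length $i$ \cite[Proposition~2.1]{BP}. In this
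case the formation of $\cF_i(M)$ commutes with restriction to linear
subspaces of $\bP$. For any $M$ and any $i<p$, we have
$\cF_i(M)\cong\cF_i(\core(M))$.

The first complex, $\Theta(M)$, lives on $\bP$. It has $\wt M(pj)$ in
degree $2j$ and $\wt M(pj+1)$ in degree $2j+1$:
\[ \cdots\longrightarrow\wt M\xrightarrow{\ \theta\ }\wt M(1)
\xrightarrow{\ \theta^{p-1}\ }\wt M(p)\xrightarrow{\ \theta\ }
\wt M(p+1)\longrightarrow\cdots. \]

\begin{lemma}\label{le:Theta}
The cohomology sheaf $\cH^n(\Theta(M))$ has a natural filtration with
quotients $\cF_i(M)(w_i(n))$, for $1\le i\le p-1$.
\end{lemma}
\begin{proof}
For $n=2j$ the sheaf is $(\Ker\theta/\im\theta^{p-1})(pj)$, and we filter
by the subsheaves $\Ker\theta\cap\im\theta^i$. For $n=2j+1$ it is
$(\Ker\theta^{p-1}/\im\theta)(pj+1)$, and we filter by the images of the
subsheaves $\Ker\theta^i$. Before twisting, the $i$th quotient is
\[ \Ker\theta^i\big/\bigl(\Ker\theta^{i-1}+
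(\Ker\theta^i\cap\im\theta)\bigr), \]
and $\theta^{i-1}$ maps this isomorphically onto $\cF_i(M)(i-1)$.
\end{proof}

The second complex, $\cC(M)$, lives on $\bP'$. Let $\Lambda$ be the
exterior algebra on $e_1,\dots,e_r$. Write $e_i$ also for left
multiplication by $e_i$, and let $\partial_i$ be the odd derivation with
$\partial_i(e_j)=\delta_{ij}$. Put
\[ \cC^n(M)=\bigoplus_{a+2j=n}M\otimes\Lambda^a\otimes\cO_{\bP'}(j),
\qquad \delta=\sum_{i=1}^r\bigl(X_ie_i+y_iX_i^{p-1}\partial_i\bigr), \]
where $j$ ranges over $\Z$. Then $\delta^2=\sum y_iX_i^p=0$.

\begin{prop}\label{p:filter}
The complex $F^*\cC(M)$ has a natural finite filtration with quotients
\[ \bigl(\Theta(M)\otimes\Lambda^b\cW\bigr)[-b],\qquad 0\le b\le r-1. \]
\end{prop}
\begin{proof}
Put $\xi=\sum X_ie_i$ and $\iota=\sum Y_i\partial_i$. We first replace
$F^*\delta$ by the simpler differential $\xi+\theta^{p-1}\iota$. The
difference between them is $\sum\sigma_i\partial_i$, where
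\[ \sigma_i=Y_i^pX_i^{p-1}-Y_i\theta^{p-1}. \]
In the polynomial ring $k[X,Y]$ we have
$\sum X_i\sigma_i=\sum(X_iY_i)^p-\theta^p=0$. By exactness of the Koszul
complex on $X_1,\dots,X_r$, there are polynomials $\beta_{ij}$,
homogeneous of degree $p-2$ in $X$ and of degree $p$ in $Y$, such that
\[ \sum_i\sigma_i\partial_i=
\sum_{i<j}\beta_{ij}(X_j\partial_i-X_i\partial_j). \]
Since $(\partial_i\partial_j)^2=0$, the operator
\[ u=\prod_{i<j}(1+\beta_{ij}\partial_i\partial_j) \]
is an automorphism of each $F^*\cC^n(M)$. It commutes with every
$\partial_l$. The identities
\[ [\partial_i\partial_j,\xi]=X_j\partial_i-X_i\partial_j,\qquad
\partial_i\partial_j\,\xi\,\partial_i\partial_j=0 \]
give $u\xi u^{-1}=\xi+\sum\sigma_i\partial_i$. Hence
$u(\xi+\theta^{p-1}\iota)u^{-1}=F^*\delta$.

Now consider the Euler sequence
\[ 0\to\cW\to\Lambda^1\otimes\cO_\bP\xrightarrow{\ \iota\ }
\cO_\bP(1)\to0, \]
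and filter $\Lambda\otimes\cO_\bP$ by the powers of the ideal generated
by $\cW$. Both $\xi$ and $\iota$ preserve the resulting filtration. The
$b$th quotient of $\Lambda\otimes\cO_\bP$ consists of $\Lambda^b\cW$ in
exterior degree $b$ and $(\Lambda^b\cW)(1)$ in exterior degree $b+1$.

Locally, trivialize $\cO(1)$ and choose $e$ with $\iota(e)=1$. Then
$\xi\equiv\theta e$ modulo $\cW$. So on the $b$th quotient, for local
sections $m$ of $\wt M$ and $w$ of $\Lambda^b\cW$, the differential
$\xi+\theta^{p-1}\iota$ is
\[ m\otimes w\mapsto\theta m\otimes(e\wedge w),\qquad
m\otimes(e\wedge w)\mapsto\theta^{p-1}m\otimes w. \]
This is $\Theta(M)\otimes\Lambda^b\cW$ with its degrees raised by $b$.
\end{proof}

\section{Tate cohomology}\label{se:tate}

We compute hypercohomology with the \v Cech complex of the standard
affine cover. This cover is finite, so the usual spectral sequences
converge although our complexes are unbounded. The following lemma is
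well known, and we include the short proof.

\begin{lemma}\label{le:tate}
If $M$ is projective then $\cC(M)$ is exact. For every $M$ there are
natural isomorphisms $\bH^n(\bP',\cC(M))\cong\hat H^n(E,M)$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{le:Theta} and
Proposition~\ref{p:filter}, because $F$ is faithfully flat.

The complex of global sections of $\cC(M)$ is
$M\otimes\Lambda\otimes k[y]=\Hom_{kE}(P_\bullet,M)$, where $P_\bullet$
is the tensor product of the periodic resolutions of $k$ over the rings
$k[X_i]/(X_i^p)$. The only other cohomology of the terms of $\cC(M)$
comes from $H^{r-1}(\cO(j))$ with $j\le-r$. This lies in total degree
$a+2j+r-1\le-1$. Hence $H^n(E,M)\cong\bH^n(\bP',\cC(M))$ for $n\ge1$.

The functor $\cC$ is exact and takes projective modules to exact
complexes. So dimension shifting extends the isomorphism to all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tate}]
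The sheaf $\cO_{\bP'}$ is a direct summand of $F_*\cO_\bP$. By the
projection formula and Lemma~\ref{le:tate}, $\hat H^n(E,M)$ is a direct
summand of $\bH^n(\bP,F^*\cC(M))$. Proposition~\ref{p:filter} and the
hypercohomology spectral sequence now give
\begin{align*}
\dim\hat H^n(E,M)
&\le\sum_b\dim\bH^{n-b}\bigl(\bP,\Theta(M)\otimes\Lambda^b\cW\bigr)\\
&\le\sum_{b,q}h^q\bigl(\cH^{n-b-q}(\Theta(M))\otimes\Lambda^b\cW\bigr).
\end{align*}
Lemma~\ref{le:Theta} finishes the proof.
\end{proof}

\begin{cor}\label{co:core}
For every $kE$-module $M$,
\[ \dim\core(M)\le p^r\sum_{i=1}^{p-1}\ \sum_{b,q=0}^{r-1}
h^q\bigl(\cF_i(M)\otimes\Lambda^b\cW\otimes\cO(w_i(-b-q))\bigr). \]
\end{cor}
\begin{proof}
The socle of $\core(M)$ is $\hat H^0(E,M)$, and a module embeds in the
injective hull of its socle.
\end{proof}

\section{Restriction to subgroups}\label{se:res}

In this section, a quantity is \emph{polynomially bounded} in $N\ge2$ if
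its absolute value is at most $N^c$, where $c$ depends only on $p$ and
the dimension of the projective space.

Recall that a sheaf $\cF$ on $\bP^n$ is \emph{$N$-regular} if
$H^q(\cF(N-q))=0$ for all $q>0$. We use the following facts about a
vector bundle $\cF$ and a hyperplane $H$, from
\cite[Lecture~14]{Mumford}.
\begin{itemize}
\item[(R1)] If $\cF$ is $N$-regular, then it is $(N+1)$-regular,
$\cF(N)$ is globally generated, and $\cF|_H$ is $N$-regular.
\item[(R2)] If $n\ge2$ and $\cF|_H$ is $N$-regular, then
$H^q(\cF(j))=0$ for $q\ge2$ and $j\ge N-q$, and $\cF$ is
$\bigl(N+h^1(\cF(N-1))\bigr)$-regular.
\end{itemize}
Call a vector bundle \emph{$N$-bounded} if its rank is at most $N$, and
both it and its dual are $N$-regular. The estimates below come from the
exact sequences
\begin{equation}\label{eq:hyp}
0\to\cF(l-1)\to\cF(l)\to\cF|_H(l)\to0.
\end{equation}

\begin{lemma}\label{le:coh}
If $\cF$ is an $N$-bounded bundle on $\bP^n$, then $h^q(\cF(j))$ is
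polynomially bounded in $N+|j|$.
\end{lemma}
\begin{proof}
For $n=0$ this is the bound on the rank. Let $n\ge1$. Since
$\cF^\vee(N)$ is globally generated, $\cF$ embeds in a sum of copies of
$\cO(N)$. So $H^0(\cF(l))=0$ for $l<-N$. Also $H^q(\cF(l))=0$ for $q>0$
and $l\ge N$. By \eqref{eq:hyp},
\[ h^0(\cF(j))\le\sum_{-N\le l\le j}h^0(\cF|_H(l)),\qquad
h^q(\cF(j))\le\sum_{j<l\le N}h^{q-1}(\cF|_H(l))\quad(q>0). \]
The bundle $\cF|_H$ is $N$-bounded, so induction on $n$ applies.
\end{proof}

\begin{lemma}\label{le:ext}
Let $\cF$ be a vector bundle on $\bP^n$, with $n\ge3$. If $\cF|_H$ is
$N$-bounded for one hyperplane $H$, then $\cF$ is $N'$-bounded, with $N'$
polynomially bounded in $N$.
\end{lemma}
\begin{proof}
By Serre duality, $H^1(\cF(l))=0$ for $l\ll0$. So \eqref{eq:hyp} gives
\[ h^1(\cF(N-1))\le\sum_{l\le N-1}h^1(\cF|_H(l)). \]
The space $H^1(\cF|_H(l))$ is dual to $H^{n-2}(\cF^\vee|_H(-l-n))$. As
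$n-2>0$, this vanishes for $l\le-N-2$. Thus the sum is polynomially
bounded, by Lemma~\ref{le:coh}. Now apply (R2), and repeat the argument
for $\cF^\vee$.
\end{proof}

\begin{lemma}\label{le:plane}
Let $r=3$, and let $M$ be a module of constant Jordan type and dimension
at most $d$, where $d\ge2$. Then the Chern numbers of $\cF_i(M)$ are
polynomially bounded in $d$, and $\cF_i(M)$ is $N$-bounded with $N$
polynomially bounded in $d$.
\end{lemma}
\begin{proof}
All bounds in this proof are polynomial in $d$. Put
$\cI_i=\im\theta^i$ and $\cK_i=\Ker\theta\cap\cI_i$. Both $\cI_i^\vee$
and $\cI_i(i)$ are globally generated, so $-id\le c_1(\cI_i)\le0$. A
globally generated bundle on $\bP^2$ satisfies $0\le c_2\le c_1^2$
\cite[Example~12.1.7]{Fulton}, so $c_2(\cI_i)$ is bounded too. The exact
sequences
\[ 0\to\cK_i\to\cI_i\to\cI_{i+1}(1)\to0,\qquad
0\to\cK_i\to\cK_{i-1}\to\cF_i(M)\to0 \]
then bound the Chern numbers of $\cK_i$ and $\cF_i(M)$.

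Restrict to a line $H$. The line bundle summands of $\cK_{i-1}|_H$ have
non-positive degrees with bounded sum, so these degrees are bounded
below. The degrees of the summands of the quotient $\cF_i(M)|_H$ are
therefore bounded below. Their sum is bounded, so they are also bounded
above. Hence $\cF_i(M)|_H$ is $N_0$-bounded for some bounded $N_0$.

Let $\cF$ be $\cF_i(M)$ or its dual. By (R2),
\[ h^1(\cF(N_0-1))=h^0(\cF(N_0-1))-\chi(\cF(N_0-1)). \]
The first term on the right is at most
$\sum_{l<N_0}h^0(\cF|_H(l))$, which is bounded. The second is bounded by
Riemann--Roch. So (R2) bounds the regularity of $\cF$.
\end{proof}

We can now prove the assertion of Theorem~\ref{th:main} about elementary
abelian groups.

\begin{theorem}\label{th:elem}
Let $E'$ be a subgroup of rank three of $E$, and let $M$ be a
$kE$-module of constant Jordan type. If $\dim\core(M\res_{E'})\le d$,
where $d\ge2$, then $\dim\core(M)\le d^{\,c}$, with $c$ depending only
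on $p$ and $r$.
\end{theorem}
\begin{proof}
Choose the generators of $E$ so that $E'=\langle g_1,g_2,g_3\rangle$.
For $i<p$, the restriction of $\cF_i(M)$ to the plane
$Y_4=\dots=Y_r=0$ is $\cF_i(\core(M\res_{E'}))$. By
Lemma~\ref{le:plane} and $r-3$ applications of Lemma~\ref{le:ext},
$\cF_i(M)$ is $N$-bounded with $N$ polynomially bounded in $d$.

The Koszul complex gives an exact sequence
\[ 0\to\Lambda^b\cW\to\Lambda^b\otimes\cO\to\Lambda^{b-1}\otimes\cO(1)
\to\dots\to\cO(b)\to0. \]
Together with Lemma~\ref{le:coh}, this bounds each term in
Corollary~\ref{co:core} polynomially in $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The restriction of $M$ to any elementary abelian $p$-subgroup $E$ has
constant Jordan type. By the hypothesis and Theorem~\ref{th:elem}, there
is a constant $c_0$, depending only on $G$, such that
$\dim\hat H^0(E,M)\le d^{\,c_0}$ for all such $E$.

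Carlson's theorem \cite{Carlson} provides a $kG$-module $U$ and a finite
filtration of $k\oplus U$ whose quotients are induced from modules $W_j$
for elementary abelian $p$-subgroups $E_j$. Let $S$ be a simple
$kG$-module. Tensor the filtration with $S^*\otimes M$ and apply
Shapiro's lemma. Since $W_j\otimes S^*$ is filtered by trivial
$kE_j$-modules, we obtain
\[ \dim\hat H^0(G,S^*\otimes M)
\le\sum_j\dim\hat H^0(E_j,W_j\otimes S^*\otimes M)
\le d^{\,c_0}\dim S\sum_j\dim W_j. \]

No non-zero map $S\to\core(M)$ factors through a projective module,
since the injective hull of $S$ would then embed in $\core(M)$. So the
left hand side equals $\dim\Hom_{kG}(S,\core(M))$. This bounds the socle
of $\core(M)$, and hence its injective hull, by a constant multiple of
$d^{\,c_0}$. As $d\ge2$, the constant can be absorbed into the exponent.
\end{proof}

\begin{eg}\label{eg:two}
Theorem~\ref{th:elem} fails for subgroups of rank two. Let $r=3$ and
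$E'=\langle g_1,g_2\rangle$. Let $Z$ be a set of $m$ points of $\bP^2$
off the line corresponding to $E'$. Serre's construction gives a vector
bundle
\[ 0\to\cO\to\cF\to\cI_Z\to0 \]
with $c_2(\cF)=m$, which is trivial on that line. By
\cite[Theorem~1.1]{BP} there is a module $M$ of stable constant Jordan
type $[1]^2$ with $\cF_1(M)\cong F^*\cF$. Corollary~\ref{co:core} bounds
$\dim\core(M\res_{E'})$ independently of $m$. But
$c_2(\cF_1(M))=p^2m$, so $\dim\core(M)$ tends to infinity with $m$, by
Lemma~\ref{le:plane}.
\end{eg}

\begin{remark}
Constant Jordan type and the dimension of the core are unchanged by
extension of scalars. So Theorem~\ref{th:main} holds over any field of
characteristic $p$. Over a finite field, it follows that only finitely
many stable isomorphism classes of modules of constant Jordan type have
given stable restrictions to the elementary abelian subgroups of rank at
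most three.
\end{remark}

\section{The equivalence}\label{se:equiv}

From now on $p\ge5$ and modules are graded. Write $M[1]=\Omega^{-1}M$
for the shift in $\cS$, and $D$ for the bounded derived category of
coherent sheaves on $\bP'$. The complex $\cC(M)$ has a bounded direct
summand
\[ \cC_0^n(M)=\bigoplus_{a+2j=n}M_{a+pj}\otimes\Lambda^a\otimes\cO(j). \]
The functor $\cC_0$ is exact and takes projective modules to exact
complexes. Since $\cS$ is the quotient of the bounded derived category
of graded modules by the perfect complexes \cite{Rickard}, we obtain a
triangulated functor $\cC_0\colon\cS\to D$. The proof of
Lemma~\ref{le:tate} respects the grading, and gives a natural
isomorphism
\begin{equation}\label{eq:homk}
\Hom_\cS(k,N)\cong\Hom_D(\cO,\cC_0(N)).
\end{equation}

Let $M\langle j\rangle$ be $M[2j]$ with its grading raised by $pj$.
Raising the grading by $p$ replaces $\cC_0(M)$ by $\cC_0(M)(1)[-2]$. So
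there is a natural isomorphism
\begin{equation}\label{eq:twist}
\cC_0(M\langle j\rangle)\cong\cC_0(M)(j).
\end{equation}

Let $\cS_\alpha$ be the stable category of graded
$k[X_\alpha]/(X_\alpha^p)$-modules. Restriction $\cS\to\cS_\alpha$ is a
triangulated functor. A module is pure exactly when, for some $s$, it
becomes isomorphic to $k^s$ in every $\cS_\alpha$. Since
$k\langle j\rangle\cong k$ in $\cS_\alpha$, the autoequivalences
$\langle j\rangle$ preserve purity.

\begin{lemma}\label{le:pure}
Let $M$ be pure, and put $\cG(M)=\cH^0(\cC_0(M))$. Then $\cG(M)$ is a
vector bundle, and $F^*\cG(M)\cong\cF_1(M)$ naturally. All other
cohomology sheaves of $\cC_0(M)$ lie in degrees at least $p-2$, and
there are none if $r<p$.
\end{lemma}
\begin{proof}
The operator $\beta_{ij}\partial_i\partial_j$ in the proof of
Proposition~\ref{p:filter} lowers the exterior degree by two, twists by
$F^*\cO(1)$, and raises the degree in $M$ by $p-2$. So $u$ preserves
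$F^*\cC_0(M)$, and the filtration restricts to this summand. Its $b$th
quotient is the summand of $(\Theta(M)\otimes\Lambda^b\cW)[-b]$ that
involves $M_{b+pj}$ in degree $b+2j$, and $M_{b+pj+1}$ in degree
$b+2j+1$.

By Lemma~\ref{le:Theta} and purity, the cohomology of $\Theta(M)$ comes
entirely from $M_0$. So the $b$th quotient can have cohomology only if
$b=pl$ or $b=pl-1$ for some $l$, and then only in degree $(p-2)l$. The
case $l=0$ forces $b=0$, and contributes $\cF_1(M)$ in degree zero. The
cases $l\ge1$ require $r\ge p$, and contribute in degrees at least
$p-2\ge3$.

It follows that $\cH^0(F^*\cC_0(M))\cong\cF_1(M)$, and that the
remaining cohomology of $F^*\cC_0(M)$ is placed as stated. The lemma
follows because $F$ is faithfully flat.
\end{proof}

Note that $\cG(k)=\cO$, and so $\cG(k\langle j\rangle)\cong\cO(j)$. We
call a finite direct sum of modules $k\langle j\rangle$ \emph{standard}.

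\begin{lemma}\label{le:tri}
Let $M'\xrightarrow{f}M\xrightarrow{g}M''\to M'[1]$ be a triangle in
$\cS$.
\begin{enumerate}
\item If all three modules are pure, then
$0\to\cG(M')\to\cG(M)\to\cG(M'')\to0$ is exact.
\item If $M$ and $M''$ are pure and $\cG(g)$ is surjective, then $M'$ is
pure. If $\cG(g)$ is an isomorphism, then so is $g$.
\item If $M'$ and $M$ are pure and $\cG(f)$ is injective on every fiber,
then $M''$ is pure.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the long exact cohomology sequence, since $\cH^{-1}$ and
$\cH^1$ vanish by Lemma~\ref{le:pure}.

In $\cS_\alpha$, a pure module $M$ is naturally isomorphic to the fiber
of $\cF_1(M)$ at $\alpha$, regarded as a trivial module in degree zero.
This is the fiber of $\cG(M)$ at $F(\alpha)$. So in (2) and (3) the
triangle splits in every $\cS_\alpha$. Its remaining term is there the
kernel or cokernel of the map on fibers, whose dimension is independent
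of $\alpha$. Hence that term is pure. If $\cG(g)$ is an isomorphism,
then $M'$ is projective by Dade's lemma.
\end{proof}

We shall argue by induction on the length of a resolution. For a vector
bundle $\cF$ on $\bP'$, let $\ell(\cF)$ be the projective dimension of
the finitely generated $k[y]$-module $\bigoplus_jH^0(\cF(j))$. If
$\ell(\cF)=0$ then $\cF$ is a sum of line bundles. Otherwise a free
cover of this module gives an exact sequence of vector bundles
\begin{equation}\label{eq:cover}
0\to\cF'\to\cL\to\cF\to0,
\end{equation}
where $\cL$ is a sum of line bundles and $\ell(\cF')<\ell(\cF)$.

For pure $M$, the complex $\cC_0(M)$ has no cohomology in negative
degrees. So there is a canonical morphism
$\varepsilon_M\colon\cG(M)\to\cC_0(M)$ in $D$. It is the only morphism
inducing the identity on $\cH^0$.

\begin{prop}\label{p:adj}
Let $M$ be pure, and let $N$ be any graded module. Then the map
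\[ \Hom_\cS(M,N)\to\Hom_D(\cG(M),\cC_0(N)),\qquad
f\mapsto\cC_0(f)\circ\varepsilon_M, \]
is bijective. In particular, $\cG$ is fully faithful on pure modules.
\end{prop}
\begin{proof}
If $N$ is pure, then $\varepsilon_N$ identifies the target with
$\Hom(\cG(M),\cG(N))$, and the map becomes $f\mapsto\cG(f)$. So the
second assertion follows from the first.

Take $M=k$. By Yoneda's lemma, \eqref{eq:homk} has the form
$f\mapsto\cC_0(f)\circ\eta$, where $\eta$ is a non-zero element of
$\Hom_D(\cO,\cC_0(k))$. This space is spanned by $\varepsilon_k$. So the
proposition holds for $k$, and by \eqref{eq:twist} it holds for all
standard modules.

For general $M$, use induction on $\ell(\cG(M))$. Take
$\cL\to\cG(M)$ to be an isomorphism if $\ell(\cG(M))=0$, and as in
\eqref{eq:cover} otherwise. By the case already proved, it is induced by
a map $L\to M$ with $L$ standard. If $\ell(\cG(M))=0$, then $L\cong M$
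by Lemma~\ref{le:tri}(2). Otherwise complete the map to a triangle
$M'\to L\to M\to M'[1]$. By Lemma~\ref{le:tri}, $M'$ is pure and
$\ell(\cG(M'))<\ell(\cG(M))$.

The maps $\varepsilon_{M'}$ and $\varepsilon_L$ extend to a morphism of
triangles
\[ \begin{array}{ccccccc}
\cG(M')&\to&\cG(L)&\to&\cG(M)&\to&\cG(M')[1]\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\cC_0(M')&\to&\cC_0(L)&\to&\cC_0(M)&\to&\cC_0(M')[1].
\end{array} \]
The third vertical map is the identity on $\cH^0$, because
$\cG(L)\to\cG(M)$ is surjective. So it equals $\varepsilon_M$. The
proposition holds for $M'$ and $L$, with every shift of $N$ as target.
By the five lemma it holds for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
By Lemma~\ref{le:pure} and Proposition~\ref{p:adj}, $\cG$ is a fully
faithful functor to vector bundles, with $F^*\cG\cong\cF_1$.

We show that every bundle $\cF$ lies in its essential image, by
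induction on $\ell(\cF)$. Sums of line bundles come from standard
modules. In \eqref{eq:cover} we may therefore assume that
$\cF'=\cG(M')$ and $\cL=\cG(L)$. The inclusion $\cF'\to\cL$ is induced
by a map $M'\to L$. By Lemma~\ref{le:tri}, its cone $M$ is pure and
$\cG(M)\cong\cF$.

Finally, let $M$ and $N$ be pure. Proposition~\ref{p:adj} gives
\[ \Hom_\cS(M,N[n])\cong\Hom_D(\cG(M),\cC_0(N)[n]). \]
By Lemma~\ref{le:pure}, the cone of $\varepsilon_N$ has cohomology only
in degrees at least $p-2$, and is zero if $r<p$. So the right hand side
is $\Ext^n(\cG(M),\cG(N))$ for $n\le p-3$, and for all $n$ if $r<p$.
\end{proof}

For pure modules, a subgroup of rank three also detects splitting.

\begin{cor}
Let $p\ge5$ and $r\ge3$. A pure module is stably isomorphic to a
standard module if and only if its restriction to
$\langle g_1,g_2,g_3\rangle$ is.
\end{cor}
\begin{proof}
The restriction of a standard module is stably standard. Conversely,
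suppose that the restriction of $M$ is stably standard. Then $\cF_1(M)$
is a sum of line bundles on a plane, and hence on $\bP$ by Horrocks'
theorem \cite{Horrocks}. So $F_*\cF_1(M)$ is a sum of line bundles, and
so is its direct summand $\cG(M)$. Now apply Theorem~\ref{th:equiv}.
\end{proof}

\begin{remark}
The assumption $p\ge5$ enters through Lemma~\ref{le:pure}, where it
separates $\cF_1(M)$ from the cohomology in degree $p-2$.
Theorems~\ref{th:main} and~\ref{th:tate} hold for every prime.
\end{remark}

\end{document}
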